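\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}
\title{Monotonicity of Eigenvalue Gaps for Radial and One-Dimensional
Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prp}[Thm]{Proposition}
\newcommand{\Proof}{\noindent{\em Proof. }}
\newcommand{\QED}{\hfill\rule{2mm}{2.25mm}\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\maketitle

\begin{abstract}
We prove that the gaps between consecutive $S$-wave eigenvalues decrease for
increasing potentials $V$ for which $V''+3V'/r$ is non-increasing. This is the
decreasing case of the Martin--Richard--Taxil conjecture, and it includes the
Coulomb-plus-linear potential. We disprove the related conjecture that the gaps
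decrease for every concave potential. On the real line, we show that all gaps
decrease for even potentials with a concave restoring force.

The proofs compare the tail integrals of the Wronskians of neighboring
eigenfunctions, using barriers for Riccati equations. The counterexample is
obtained from the phase of a complex solution of the Airy equation.
\end{abstract}

\section{Introduction} \label{sec1}
The levels of the harmonic oscillator are equally spaced, whereas those of the
Coulomb and of the linear potential move closer together as the energy increases.
The low $S$-wave levels of bottomonium behave in the second way. This raised the
question of which properties of a central potential force the eigenvalue gaps to
decrease. Two answers were conjectured, one based on perturbation theory and the
other on the WKB approximation. In the present paper we prove the first and
disprove the second.

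Much is known about the order of the levels in a central potential and about the
spacing of the nodeless states (see~\cite{BGM, CM} and the monograph~\cite{GM}).
There are also sharp bounds for the lowest gap~\cite{AB, Lavine}. For even
potentials on the line, correlation inequalities compare the first two
gaps~\cite{EMN, EN}. These results do not compare the gaps between higher radial
excitations. The difficulty is that the second difference of the eigenvalues is
so small that oscillatory corrections to the WKB approximation can decide its
sign. The closest earlier result is the perturbative theorem of Martin, Richard
and Taxil~\cite{MRT}, which we recall below.

To be specific, we write $x$ for the radial variable and consider the equation
\begin{equation} \label{schr}
-\psi'' + V\psi \;=\; \lambda\psi
\end{equation}
in $L^2((0,\infty))$ with the boundary condition $\psi(0)=0$. We assume that $V$
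is continuous and non-decreasing, with the usual restriction on its singularity,
\begin{equation} \label{sing}
\int_0^1 x\,|V(x)|\,dx \;<\; \infty\:.
\end{equation}
Below $V(\infty)\in(-\infty,\infty]$ the spectrum consists of finitely or
infinitely many simple eigenvalues $\lambda_0<\lambda_1<\cdots$. We set
\begin{equation} \label{Hdef}
H \;=\; V''+\frac{3V'}{x}\:,\qquad\text{so that}\qquad
x^4H' \;=\; \frac{d}{dx}\,x^5\,\frac{d}{dx}\,\frac1x\,\frac{dV}{dx} \;=:\; Z(V)\:.
\end{equation}
It is shown in~\cite{MRT} that for small perturbations of the harmonic oscillator
the gaps decrease if $Z(V)<0$ and increase if $Z(V)>0$. The conjecture, as stated
in Martin's review~\cite[Section~3]{Martin}, is that both implications hold for
all monotone potentials. Our main result proves the first implication, which is
the one relevant to quarkonium.

\begin{Thm} \label{thm1}
Let $V\in C^2((0,\infty))$ be non-decreasing and satisfy~\eqref{sing}. Assume
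that $H$ is non-increasing and that $V$ is not of the form $Ax^2+B$. Then
\begin{equation} \label{main}
\lambda_{n+1}-\lambda_n \;<\; \lambda_n-\lambda_{n-1}
\end{equation}
for every $n\geq1$ for which $\lambda_{n+1}$ exists.
\end{Thm}
For $V'=x^{\nu-1}$ we have $H=(\nu+2)\,x^{\nu-2}$. Hence the theorem applies to
all positive linear combinations of $\log x$ and the powers $x^\nu/\nu$ with
$0<|\nu|<2$, to which a harmonic term may be added. In particular, it applies to
the Cornell potential $-A/x+Bx$ for all $A,B>0$. We do not treat the case
$Z(V)>0$ of the conjecture.

The second conjecture asserts that~\eqref{main} holds for all concave potentials
(see~\cite[Section~3]{Martin} and also~\cite{CIKM}). It is true in the WKB
approximation, but false for the Schr\"odinger equation.

\begin{Thm} \label{thm2}
For $0<\beta<1$ and $L>0$ let
\[ V_L(x) \;=\; \min\big(x,\; L+\beta\,(x-L)\big)\:. \]
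There is a constant $c(\beta)>0$ such that for all sufficiently large $L$, the
spectrum for $V_L$ has at least $c(\beta)\sqrt L$ consecutive gaps which are
strictly increasing. Arbitrarily long runs of increasing gaps also occur for
potentials which are real analytic, strictly increasing and strictly concave.
\end{Thm}

The method of Theorem~\ref{thm1} also applies to~\eqref{schr} in $L^2(\R)$, where
even and odd states alternate. Ellis and Newman~\cite{EN} considered ``soft
springs'', i.e.\ even potentials for which $V'$ is concave on $(0,\infty)$. Their
reversed GHS inequality gives $\lambda_2-\lambda_1\leq\lambda_1-\lambda_0$.
We extend this to the whole spectrum.

\begin{Thm} \label{thm3}
Let $V$ be even and continuous on $\R$. Assume that on $(0,\infty)$ it is of
class $C^2$, with $V'\geq0$ and $V''$ non-increasing. If $V$ is not of the form
$Ax^2+B$, then the eigenvalues of~\eqref{schr} in $L^2(\R)$ satisfy~\eqref{main}
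for all $n\geq1$.
\end{Thm}
If instead $V'$ is convex on $(0,\infty)$, Ellis, Monroe and Newman~\cite{EMN}
proved that $\lambda_2-\lambda_1\geq\lambda_1-\lambda_0$. We shall see in
Proposition~\ref{prp} that this inequality does not extend to the next level,
even for convex $V$.

Section~\ref{sec2} collects identities for Wronskians. In Section~\ref{sec3} we
express each gap as a mean value of $H$ and reduce Theorem~\ref{thm1} to a
comparison lemma. This lemma is proved in Sections~\ref{sec4} and~\ref{sec5}.
Theorem~\ref{thm2} is proved in Section~\ref{sec6}, and Theorem~\ref{thm3} in
Section~\ref{sec7}.

\section{Wronskians of Decaying Solutions} \label{sec2}
In this section we assume that $V\in C^2((0,\infty))$, that $V'>0$, and that $V''$
is bounded at infinity. For $\lambda<V(\infty)$, equation~\eqref{schr} has a
solution which decays exponentially at infinity together with its derivative. It
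is unique up to a factor, and we always choose it to be positive for large $x$.

Let $\phi$ and $\psi$ be the decaying solutions with energies
$\bar\lambda-\frac\omega2$ and $\bar\lambda+\frac\omega2$, where $\omega>0$.
With $\bar q=\bar\lambda-V$ we introduce the functions
\begin{equation} \label{defs}
\begin{aligned}
w &= \phi\psi'-\phi'\psi\:, &\qquad e &= \phi'\psi'+\bar q\,\phi\psi\:,\\
M &= \omega e-V'w\:, & \Gamma &= 4\bar q\,w-\omega\,(\phi\psi)'\:.
\end{aligned}
\end{equation}
All of them decay exponentially. Using~\eqref{schr} and
$(\phi\psi)''=2e-4\bar q\,\phi\psi$, we obtain
\begin{align}
w' &= -\omega\,\phi\psi\:,\qquad e' \;=\; \tfrac\omega2\,w-V'\phi\psi\:, \label{we}\\
M' &= \big(\tfrac{\omega^2}2-V''\big)\,w\:, \label{Mp}\\
\Gamma' &= -4V'w-2\omega e \;=\; -6V'w-2M\:. \label{Gp}
\end{align}
These are local forms of the off-diagonal hypervirial relations. The next lemma
is familiar from the theory of Darboux transformations~\cite{Adler}.

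\begin{Lemma} \label{lemmaw}
If $\phi$ and $\psi$ are consecutive eigenfunctions on $(0,\infty)$ for the
Dirichlet or for the Neumann condition, then $w>0$ on $(0,\infty)$.
\end{Lemma}
\Proof By Sturm's oscillation and comparison theorems, $\psi$ has exactly one
zero in each nodal interval of $\phi$, and no other zeros. Following the signs
from the right, we see that $w=\phi\psi'>0$ at the zeros of $\psi$ and
$w=-\phi'\psi>0$ at the zeros of $\phi$. By~\eqref{we}, $w$ is monotone on each
interval where $\phi\psi\neq0$. Since $w$ tends to zero at both end points, the
result follows. \QED

We shall compare three decaying solutions $a,b,c$ with energies
$\lambda-\omega_-$, $\lambda$ and $\lambda+\omega_+$, where $\omega_\pm>0$. The
subscript $-$ refers to the pair $(a,b)$ and the subscript $+$ to the pair
$(b,c)$. We set $q=\lambda-V$ and
\begin{equation} \label{Sdef}
S \;=\; b'^2+q\,b^2 \;=\; \int_x^\infty V'\,b^2 \;>\;0\:.
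\end{equation}
Assume that $w_\pm>0$, and away from the zeros of $b$ let
\[ y=\frac{b'}b\:,\qquad \sigma=y^2+q=\frac S{b^2}\:,\qquad
u_\pm=\frac{w_\pm'}{w_\pm}\:. \]
Substituting $bc'=y\,bc+w_+$ and $a'b=y\,ab-w_-$ into~\eqref{defs} gives
\begin{align}
\frac{\omega_\pm e_\pm}{w_\pm} &= \pm\,\omega_\pm\,y-\Big(\sigma\pm\frac{\omega_\pm}2\Big)u_\pm\:,
\label{eloc}\\
\frac{\Gamma_\pm}{w_\pm} &= 4q\pm\omega_\pm+2y\,u_\pm\:. \label{Gloc}
\end{align}
In the same way we get the Riccati equations
\begin{equation} \label{ric}
y' \;=\; -\sigma\:,\qquad u_-' \;=\; \omega_-+2y\,u_--u_-^2\:.
\end{equation}

The quotient $w_+/w_-$ oscillates in general, even for the harmonic oscillator.
We therefore work with quotients of tail integrals. In probability theory this is
known as the hazard rate order~\cite[Section~1.B]{SS}.

\begin{Lemma} \label{lemmatail}
Let $g_\pm$ be positive, integrable $C^1$-functions on $(x_0,\infty)$, and set
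$G_\pm(x)=\int_x^\infty g_\pm$ and $R=G_+/G_-$.
\begin{description}
\item[(i)] $R'$ has the sign of $G_+/g_+-G_-/g_-$. It is positive if $g_+/g_-$ is
strictly increasing.
\item[(ii)] Assume that $R'>0$ on $(x_0,\infty)$. If $f\geq0$ is continuous and
non-increasing and $fg_\pm$ are integrable, then
\[ \frac1{G_+(x_0)}\int_{x_0}^\infty f\,g_+ \;\leq\;
\frac1{G_-(x_0)}\int_{x_0}^\infty f\,g_-\:, \]
with equality only if $f$ is constant.
\item[(iii)] Assume that $R'>0$ on $(x_0,\infty)$, that $g_\pm$ are positive and
$C^1$ up to $x_0$, and that $R'(x_0)=0$. Then $g_+'/g_+\leq g_-'/g_-$ at $x_0$.
\end{description}
\end{Lemma}
\Proof Part (i) follows from $R'=(g_-G_+-g_+G_-)/G_-^2$. For~(ii), write $f$ as
the integral of the indicator functions of the sets $\{f>s\}=(x_0,x_s)$. The mean
value of such an indicator function is $1-G_\pm(x_s)/G_\pm(x_0)$. For
$x_0<x_s<\infty$ this is strictly smaller for the upper sign. In~(iii), the
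function $G_+-R(x_0)\,G_-$ has a double zero at $x_0$ and is positive to the right
of it. Thus its second derivative at $x_0$ is non-negative, which is the claim.
\QED

We will take $g_\pm=x\,w_\pm$ on the half-line and $g_\pm=w_\pm$ on the line.
In both cases,
\begin{equation} \label{start}
R'(x)>0\qquad\text{for large $x$.}
\end{equation}
Indeed, $ac'-a'c=(\omega_++\omega_-)\int_x^\infty ac$ is positive for large $x$,
so that $c/a$ is strictly increasing there. Applying~(i) to $bc$ and $ab$ shows
that $w_+/w_-$ is strictly increasing for large $x$. A second application
gives~\eqref{start}.

\section{The Potential and a Formula for the Gaps} \label{sec3}
In Sections~\ref{sec3}--\ref{sec5}, $V$ satisfies the hypotheses of
Theorem~\ref{thm1}.

\begin{Lemma} \label{lemmaV}
The function $H$ is non-negative and not constant. Moreover, $V'>0$, the function
$V'/x$ is non-increasing, and $x^3V'$ and $x^2V$ tend to zero as $x\searrow0$.
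\end{Lemma}
\Proof We have $(x^3V')'=x^3H$. If $H$ took a negative value, then $x^3V'$ would
tend to $-\infty$. Hence $H\geq0$, and $x^3V'$ has a non-negative limit at the
origin. This limit is zero by~\eqref{sing}, and so $x^2V\to0$ as well. It follows
that
\[ x^3\,V'(x) \;=\; \int_0^x s^3H(s)\,ds \;\geq\; \frac{x^4}4\,H(x)\:. \]
A constant $H$ would give $V=Ax^2+B$, which is excluded. Thus $H$ is positive near
the origin, and $V'>0$. Finally, $(V'/x)'=(H-4V'/x)/x\leq0$. \QED

In particular, $V''=H-3V'/x$ is bounded at infinity, and Section~\ref{sec2}
applies. Because of~\eqref{sing}, every eigenfunction $\psi$ is $C^1$ up to the
origin, with $\psi(0)=0$ and $\psi'(0)\neq0$ (see~\cite[Chapter~I]{CS}).

For a pair of consecutive eigenfunctions we define
\begin{equation} \label{NG}
N \;=\; xM+\frac\Gamma2\:,\qquad G(x) \;=\; \int_x^\infty s\,w(s)\,ds\:.
\end{equation}
Then~\eqref{Mp} and~\eqref{Gp} become
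\begin{equation} \label{Np}
N' \;=\; \Big(\frac{\omega^2}2-H\Big)\,x\,w\:,\qquad
\Big(\frac\Gamma x\Big)' \;=\; -\frac{6V'}{x}\,w-\frac{2N}{x^2}\:.
\end{equation}
Near the origin, $w=O(x^3)$ by~\eqref{we}. Together with Lemma~\ref{lemmaV}, this
shows that $M$ is bounded and that $\Gamma\to0$. Hence $N$ vanishes at both end
points, and we obtain the gap formula
\begin{equation} \label{gap}
\frac{\omega^2}2 \;=\; \frac1{G(0)}\int_0^\infty H(x)\:x\,w(x)\,dx\:.
\end{equation}
Since $w>0$ and $H$ is non-increasing, $N'$ can change sign only once, from
negative to positive. Using also that $H\geq0$, we conclude that
\begin{equation} \label{Nb}
-\frac{\omega^2}2\,G \;\leq\; N \;\leq\; 0\:.
\end{equation}

From now on $a,b,c$ are the eigenfunctions corresponding to
$\lambda_{n-1},\lambda_n,\lambda_{n+1}$. The main work lies in the following
comparison.

\begin{Lemma} \label{lemmakey}
If $\omega_+\geq\omega_-$, then $R=G_+/G_-$ satisfies $R'>0$ on $(0,\infty)$.
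\end{Lemma}
This lemma implies Theorem~\ref{thm1}. Namely, suppose that
$\omega_+\geq\omega_-$. Then Lemma~\ref{lemmatail}~(ii) applies with $x_0=0$ and
$f=H$. Since $H$ is not constant, \eqref{gap} yields $\omega_+<\omega_-$, a
contradiction.

\section{Riccati Estimates} \label{sec4}
In this section we derive an upper bound for $u_-$ on the intervals where $|b|$
increases. We begin with two inequalities which involve only $b$.

\begin{Lemma} \label{lemmab}
Away from the zeros of $b$,
\begin{equation} \label{b1}
x\,\sigma \;\geq\; y\:.
\end{equation}
At all points where $y>0$,
\begin{equation} \label{b2}
2q\,\sigma \;\geq\; V'\,y\:.
\end{equation}
\end{Lemma}
\Proof The function $T=xS-bb'$ vanishes at both end points, and
\[ T' \;=\; (2q-xV')\,b^2\:,\qquad (2q-xV')' \;=\; -xH \;\leq\;0\:. \]
Thus $T'$ can change sign only from positive to negative. Hence $T\geq0$, which
is~\eqref{b1}.

Let $(x_1,x_2)$ be a connected component of the set $\{bb'>0\}$. Since $b^2$
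increases on this interval, $x_2$ is finite and $b'(x_2)=0$. On $(x_1,x_2)$,
\[ \big(2qS-V'bb'\big)' \;=\; -3V'S-V''\,bb' \;=\; -\frac{3V'}x\,T-H\,bb' \;\leq\;0\:. \]
At $x_2$ the function in brackets equals $2q^2b^2\geq0$. This proves~\eqref{b2}.
\QED

\begin{Lemma} \label{lemmaric}
At all points where $y>0$,
\[ u_- \;<\; v \;:=\; 3y+\frac1y\Big(q+\frac{\omega_-}2\Big)\:. \]
\end{Lemma}
Both sides behave like $3/x$ at the origin, so the coefficient $3$ cannot be
lowered.\medskip

\Proof We set $t=\omega_-/2$. Using $y'=-\sigma$ and $q'=-V'$, we find
\[ v' = -3\sigma-\frac{V'}y+\frac{(q+t)\,\sigma}{y^2}\:,\qquad
v^2-2yv = 3y^2+4(q+t)+\frac{(q+t)^2}{y^2}\:. \]
Adding these equations and using~\eqref{b2} and~\eqref{Sdef} gives
\[ v'-\big(\omega_-+2yv-v^2\big) \;=\;
\frac{2q\sigma-V'y+t\,(3\sigma+t)}{y^2} \;>\;0\:. \]
Thus $v$ is a strict supersolution of the Riccati equation~\eqref{ric} for $u_-$,
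and
\[ (v-u_-)'+(u_-+v-2y)\,(v-u_-) \;>\;0\:. \]
Here $u_-+v-2y=\big(\log(w_-/y)\big)'+t/y$. Let $(x_1,x_2)$ again be a component of
$\{bb'>0\}$. Since $y$ is decreasing, we have $b(x_1)=0$ and $y\to+\infty$ as
$x\searrow x_1$. The above inequality states that the function
\[ (v-u_-)\;\frac{w_-}y\;\exp\Big(\int_{x_1}^x\frac ty\Big) \]
is strictly increasing on $(x_1,x_2)$. If $x_1>0$, its limit at $x_1$ is
$3w_-(x_1)>0$. If $x_1=0$, its limit is zero, because $xy\to1$, $x^2q\to0$,
$w_-=O(x^3)$ and $w_-'=O(x^2)$. In both cases it is positive on $(x_1,x_2)$. \QED

\section{Comparison of the Tail Integrals} \label{sec5}
We first show that the monotonicity of $R$ on an interval $(x_0,\infty)$ controls
the two functions $N$ and $\Gamma$. For each of the two pairs we set
\[ h \;=\; \frac{x\,w}G\:,\qquad \mu \;=\; \frac NG\:,\qquad
\xi \;=\; \frac\Gamma{x\,G}\:. \]

\begin{Lemma} \label{lemmacomp}
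Assume that $\omega_+\geq\omega_-$ and that $R'>0$ on $(x_0,\infty)$ for some
$x_0>0$. Then $\mu_+\leq\mu_-$ and $\xi_+\leq\xi_-$ on $[x_0,\infty)$.
\end{Lemma}
\Proof Integrating~\eqref{Np} from infinity, we get
\begin{align*}
\mu(x) &= \frac1{G(x)}\int_x^\infty H\,s\,w\,ds-\frac{\omega^2}2\:,\\
\xi(x) &= \frac1{G(x)}\int_x^\infty\Big(\frac{6V'}{s^2}\,s\,w+\frac{2N}{s^2}\Big)ds\:.
\end{align*}
The first formula and Lemma~\ref{lemmatail}~(ii), applied on $(x,\infty)$, give
$\mu_+\leq\mu_-$. In the second formula we use~\eqref{Nb} and the fact that
$V'/s^2$ is positive and decreasing. This gives
\begin{equation} \label{xib}
-\frac{\omega^2}x \;\leq\; \xi \;\leq\; \frac{6V'}{x^2}\:.
\end{equation}
Moreover, \eqref{Np} shows that
\[ \xi' \;=\; -h\,\Big(\frac{6V'}{x^2}-\xi\Big)-\frac{2\mu}{x^2}\:. \]
By Lemma~\ref{lemmatail}~(i), $h_+\leq h_-$ on $[x_0,\infty)$. Therefore the
difference $D=\xi_+-\xi_-$ satisfies
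\[ \frac{(G_+D)'}{G_+} \;=\; D'-h_+D \;=\;
(h_--h_+)\Big(\frac{6V'}{x^2}-\xi_-\Big)+\frac{2\,(\mu_--\mu_+)}{x^2} \;\geq\;0\:. \]
According to~\eqref{xib}, $G_+D$ tends to zero at infinity. Hence $D\leq0$. \QED

\noindent{\em Proof of Lemma~\ref{lemmakey}. }
Suppose that the lemma is false. By~\eqref{start}, $R'$ then has a largest zero
$x>0$, and $R'>0$ to the right of it. All functions are now evaluated at this
point. Lemma~\ref{lemmatail} gives $G_+/w_+=G_-/w_-$ and
\[ d \;:=\; u_--u_+ \;\geq\;0\:. \]
Thus Lemma~\ref{lemmacomp} yields
\begin{equation} \label{touch}
\frac{\Gamma_+}{w_+} \;\leq\; \frac{\Gamma_-}{w_-}\:,\qquad
\frac{N_+}{w_+} \;\leq\; \frac{N_-}{w_-}\:.
\end{equation}
If $b=0$, then $(bc)'=-w_+$ and $(ab)'=w_-$. This gives
$\Gamma_\pm/w_\pm=4q\pm3\omega_\pm$, contradicting~\eqref{touch}. Hence $b\neq0$.

Let $\Omega=\omega_++\omega_-$. By~\eqref{Gloc}, the first inequality
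in~\eqref{touch} reads $\Omega\leq2yd$. It follows that
\begin{equation} \label{dlow}
y>0\qquad\text{and}\qquad d\;\geq\;\frac\Omega{2y}\:.
\end{equation}
By~\eqref{NG}, \eqref{eloc} and~\eqref{Gloc}, the second inequality
in~\eqref{touch} reads
\[ x\,\Big(\Omega y+\sigma d-\frac{\omega_+u_++\omega_-u_-}2\Big)
+\frac\Omega2-yd \;\leq\;0\:. \]
Substituting $u_+=u_--d$, we can write this as
\[ \frac{x\Omega}2\,u_- \;\geq\; x\Omega\,y+\frac\Omega2
+\Big(x\sigma-y+\frac{x\,\omega_+}2\Big)\,d\:. \]
The last bracket is positive by~\eqref{b1}, so we may insert~\eqref{dlow}. After
dividing by $x\Omega/2$, we obtain
\[ u_- \;\geq\; 2y+\frac1y\Big(\sigma+\frac{\omega_+}2\Big)
\;\geq\; 3y+\frac1y\Big(q+\frac{\omega_-}2\Big)\:. \]
This contradicts Lemma~\ref{lemmaric}. \QED

With this, Theorem~\ref{thm1} is established.

\section{Concave Potentials with Increasing Gaps} \label{sec6}
To prove Theorem~\ref{thm2}, we describe the eigenvalues by the phase of a complex
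solution and differentiate this phase with respect to the energy. The phase
description goes back to Milne~\cite{Milne}. In~\cite{FS} the first energy
derivative of the phase is used to estimate gaps. Here we need the second
derivative.

The function $\zeta(s)=\Ai(e^{-i\pi/3}s)$ solves $\zeta''=-s\zeta$ and has no real
zeros. Let $\chi$ be a smooth branch of its argument on $\R$, and let
$Y=\zeta'/\zeta$. The Riccati equation $Y'+Y^2=-s$ gives
\[ \chi' \;=\; \im Y\:,\qquad \chi'' \;=\; -\im\,(Y^2)\:. \]
From the asymptotics of the Airy function~\cite[\S9.7]{DLMF},
$Y=i\sqrt s-\frac1{4s}+O(s^{-5/2})$ as $s\to+\infty$, and thus
\begin{equation} \label{chi}
\chi'(s) \;=\; \sqrt s+O(s^{-5/2})\:,\qquad
\chi''(s) \;=\; \frac1{2\sqrt s}+O(s^{-2})\:.
\end{equation}
Since the Wronskian $|\zeta|^2\im Y$ is constant, $\im Y$ is positive everywhere.
\medskip

\noindent{\em Proof of Theorem~\ref{thm2}. }
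We write the energy as $\lambda=L+s$. On $[L,\infty)$ the decaying solution is
\[ \psi(x)=F\big(s-\beta\,(x-L)\big)\qquad\text{with}\qquad
F(s)=\Ai(-\beta^{-2/3}s)\:,\quad F''=-\frac s{\beta^2}\,F\:. \]
On $[0,L]$ the function $\zeta(L+s-x)$ is a complex solution of~\eqref{schr}. Its
Wronskian with $\psi$, computed at $x=L$, is
\[ J(s) \;=\; \zeta'(s)\,F(s)-\beta\,\zeta(s)\,F'(s)\:. \]
This function does not depend on $L$. It has no real zeros, because $\im Y>0$ and
$F$, $F'$ are real without common zeros. Let $\theta$ be a smooth branch of its
argument. On $[0,L]$, the real solution $\psi$ is a non-zero multiple of
$\im\big(\overline{J(s)}\,\zeta(L+s-x)\big)$. Hence $L+s$ is an eigenvalue if and
only if
\begin{equation} \label{quant}
\Theta_L(s) \;:=\; \chi(L+s)-\theta(s) \;\in\; \pi\Z\:.
\end{equation}

With $k=(1-\beta)/\beta$, the differential equations for $\zeta$ and $F$ give
\[ J' \;=\; k\,\big(\beta\,\zeta'F'+s\,\zeta F\big)\:,\qquad
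J'' \;=\; k\,\zeta F-k^2s\,J\:. \]
At a zero $s_*$ of $F$ we therefore have $J'/J=-kY$, whereas $J''/J$ is real.
It follows that
\[ \theta''(s_*) \;=\; \im\Big(\frac{J''}J-\frac{J'^2}{J^2}\Big)(s_*)
\;=\; k^2\,\chi''(s_*)\:. \]
The function $F$ has arbitrarily large zeros. By~\eqref{chi} we can thus fix
$s_*$ and a compact interval $I$ around it on which $\theta''>0$.

Now let $L$ be large. Again by~\eqref{chi}, we have $\Theta_L'=\sqrt L+O(1)$ and
$\Theta_L''<0$ on $I$. Hence the inverse of $\Theta_L|_I$ is increasing and
strictly convex. By~\eqref{quant}, the interval $L+I$ contains
$|I|\sqrt L/\pi+O(1)$ eigenvalues, and the gaps between them increase strictly.

Finally, the potentials
\[ \frac{1+\beta}2\,x+\frac{1-\beta}2\,\Big(L-\sqrt{(x-L)^2+\varepsilon^2}\,\Big) \]
are real analytic, strictly increasing and strictly concave. They differ from
$V_L$ by at most $\varepsilon$, and so do the corresponding eigenvalues. Thus the
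finitely many strict inequalities just obtained persist for small $\varepsilon$.
\QED

\section{Even Potentials on the Line} \label{sec7}
Let $V$ satisfy the hypotheses of Theorem~\ref{thm3}. On $(0,\infty)$ the function
$V'$ is concave, non-negative and not identically zero. Hence $V'>0$, $V''\geq0$,
and the limit $V'(0+)\geq0$ is finite. We work on $[0,\infty)$, where
Section~\ref{sec2} applies, and we suppose that
\[ \lambda_{n+1}-\lambda_n \;\geq\; \lambda_n-\lambda_{n-1} \;=:\; \omega\:. \]
As before, $a$ and $b$ are the eigenfunctions for $\lambda_{n-1}$ and $\lambda_n$.
But now $c$ denotes the decaying solution with energy $\lambda_n+\omega$, which
need not be an eigenfunction. Thus $\omega_+=\omega_-=\omega$. We set
$W=ac'-a'c$.

For a decaying solution, write $(\psi,\psi')$ as a positive multiple of
$(\sin\vartheta,\cos\vartheta)$, with $\vartheta$ continuous and in
$(\frac\pi2,\pi)$ for large $x$. By Sturm comparison, the Pr\"ufer angle
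$\vartheta$ is strictly decreasing in the energy. Let $\vartheta_*$ be the angle
for $\lambda_{n+1}$. The eigenfunctions for $\lambda_{n-1}$ and $\lambda_{n+1}$
are consecutive among those of the same parity. Hence Lemma~\ref{lemmaw} gives
\[ \vartheta_a \;>\; \vartheta_b \;>\; \vartheta_c \;\geq\; \vartheta_*
\;>\; \vartheta_a-\pi\qquad\text{on $(0,\infty)$.} \]
At the origin, parity then forces $\vartheta_b\in\frac\pi2\Z$ and
$\vartheta_a-\vartheta_b=\vartheta_b-\vartheta_*=\frac\pi2$. We conclude that
$w_\pm>0$ on $[0,\infty)$ and $W>0$ on $(0,\infty)$. Since $q(0)>0$, the number
$e_+(0)$ is a positive multiple of $\cos(\vartheta_b-\vartheta_c)(0)$. Thus
\begin{equation} \label{e0}
e_-(0)=0\:,\qquad e_+(0)\geq0\:,
\end{equation}
and $e_+(0)=0$ only if $\vartheta_c(0)=\vartheta_a(0)-\pi$.

For each of the two pairs we now define
\[ G=\int_x^\infty w\:,\qquad \rho=\frac Gw\:,\qquad X=\frac ew\:,\qquad
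z=\frac Mw=\omega X-V'\:,\qquad P=\frac{\phi\psi}w\:, \]
and again $R=G_+/G_-$. By~\eqref{we} and~\eqref{Mp},
\begin{equation} \label{sys}
X'=\frac\omega2+zP\:,\qquad z'=\frac{\omega^2}2-V''+\omega Pz\:,\qquad
\rho'=-1+\omega P\rho\:.
\end{equation}
As $x\to\infty$, the logarithmic derivatives of the decaying solutions tend to
$-\infty$, and hence so does $w'/w$. Therefore $\rho\to0$. Since $V''$ is bounded
at infinity, \eqref{Mp} shows that $z\to0$. In particular, $X$ is positive and
$O(x)$ for large $x$. Furthermore, $M_-(0)=-V'(0+)\,w_-(0)\leq0$, and $M_-'$ can
change sign only from negative to positive. Hence
\begin{equation} \label{zneg}
z_- \;\leq\;0\qquad\text{on $[0,\infty)$.}
\end{equation}

\begin{Lemma} \label{lemmaX}
On $[0,\infty)$ we have $X_-\geq0$ and $\Gamma_-\geq4\omega\,X_-G_-$.
\end{Lemma}
\Proof We omit the subscript. The second inequality follows from the first,
because~\eqref{Gp} then gives $\Gamma\geq4V'G$, and $V'\geq\omega X$
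by~\eqref{zneg}.

Suppose that $X$ takes negative values. Then it has a negative global minimum at
some $x_1>0$, where we evaluate all functions. We have $z<0$ and $X'=0$, and so
$P>0$ by~\eqref{sys}. Setting
\[ p \;=\; \frac1P \;=\; \frac{b'}b-\frac{a'}a\:,\qquad
m \;=\; \frac{b'}b+\frac{a'}a\:, \]
we get $z=-\omega p/2$. Moreover, $0\leq X''=-V''P+zP'$ and
$P'=(m+\omega/p)/p$. Hence
\begin{equation} \label{mneg}
m \;\leq\; -\frac\omega p\:.
\end{equation}

We claim that $a$ has a zero in $(x_1,\infty)$. Otherwise $a>0$ on $[x_1,\infty)$.
Then also $b>0$ there, because $P(x_1)>0$ and $b/a$ is increasing.
By~\eqref{Sdef} and~\eqref{ric}, which apply to $a$ as well, both functions are
strictly log-concave on this interval. This gives
$w=\omega\int_{x_1}^\infty ab<\omega\,ab/|m|$, contradicting~\eqref{mneg}.

The claim implies that $V(x_1)<\lambda_{n-1}$, and so $\bar q>0$. The definition
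of $e$ gives $4\bar q=4Xp+p^2-m^2$. Using~\eqref{mneg} twice, we obtain
\begin{equation} \label{Gup}
0 \;<\; 4\bar q-\frac{\omega m}p \;=\; \frac\Gamma w \;\leq\; p\,(4X+p)\:.
\end{equation}
In particular, $2p+6X>0$. On the other hand, \eqref{Mp} and $V''\geq0$ give
$-M\leq\omega^2G/2$, that is, $\omega G\geq pw$. Since $V'$ is non-decreasing and
$X$ is minimal at $x_1$, \eqref{Gp} yields
\[ \Gamma \;\geq\; (4V'+2\omega X)\,G \;=\; (2p+6X)\,\omega G
\;\geq\; p\,(2p+6X)\,w\:. \]
Comparing with~\eqref{Gup}, we find $p+2X\leq0<p+4X$. This is impossible for
$X<0$. \QED

The role of Lemma~\ref{lemmacomp} is now taken by a monotone quantity.

\begin{Lemma} \label{lemmaLam}
There is a continuous function $\Lambda$ on $[0,\infty)$, tending to zero at
infinity, such that for $x>0$
\begin{equation} \label{Lamp}
2\Lambda' \;=\; (\rho_+-\rho_-)\,(\alpha_-z_-+\alpha_+z_+)
-(z_--z_+)\,(\alpha_-\rho_-+\alpha_+\rho_+)\:,
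\end{equation}
where $\alpha_-=a^2w_+/w_-$ and $\alpha_+=c^2w_-/w_+$. At every point where
$\rho_+=\rho_-=\rho$,
\begin{equation} \label{Lam0}
\Lambda \;=\; \omega\rho\,ac-\frac W2\:.
\end{equation}
\end{Lemma}
\Proof Let $q_\pm=q\pm\frac\omega2$, $\delta=z_--z_+$ and
$\bar\rho=\frac12(\rho_++\rho_-)$. The functions
\[ A=\frac{a'^2+q_-a^2}{w_-}\:,\quad C=\frac{c'^2+q_+c^2}{w_+}
\qquad\text{satisfy}\qquad
A'=\frac{a^2z_-}{w_-}\:,\quad C'=\frac{c^2z_+}{w_+}\:, \]
as one verifies with~\eqref{schr}. By Cramer's rule,
\begin{equation} \label{cramer}
W\,(b,b') \;=\; w_+\,(a,a')+w_-\,(c,c')\:.
\end{equation}
We take the scalar product of~\eqref{cramer} with $(q_-a,a')$ and with
$(q_+c,c')$. This gives
\begin{equation} \label{AC}
Aw_+ = X_-W-a'c'-q_-\,ac\:,\qquad Cw_- = X_+W-a'c'-q_+\,ac\:,
\end{equation}
and so $Aw_+-Cw_-=\delta W/\omega+\omega\,ac$. We define
\[ \Lambda \;=\; AG_+-CG_--\frac W2-\frac{\bar\rho\,\delta\,W}\omega\:. \]
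Both~\eqref{Lam0} and the decay at infinity follow from~\eqref{AC}. Since
$W'=-2\omega\,ac$,
\[ \Big(AG_+-CG_--\frac W2\Big)' \;=\;
\alpha_-z_-\rho_+-\alpha_+z_+\rho_--\frac{\delta\,W}\omega\:. \]
The first component of~\eqref{cramer} gives $WP_\pm=ac+\alpha_\pm$. Together
with~\eqref{sys}, we get
\[ \Big(\frac{\bar\rho\,\delta\,W}\omega\Big)' \;=\;
\bar\rho\,(\alpha_-z_--\alpha_+z_+)
+\frac\delta2\,(\alpha_-\rho_-+\alpha_+\rho_+)-\frac{\delta\,W}\omega\:. \]
Subtracting the last two equations proves~\eqref{Lamp}. \QED

\noindent{\em Proof of Theorem~\ref{thm3}. }
By~\eqref{start} there is a smallest $x_0\geq0$ such that $R'>0$ on
$(x_0,\infty)$. On this interval, $\rho_+>\rho_-$. By~\eqref{Mp}, the quotient
$M/G$ is the mean value of $V''-\omega^2/2$ on $(x,\infty)$ with weight $w$. Thus
Lemma~\ref{lemmatail}~(ii) and~\eqref{zneg} give $M_+/G_+\leq M_-/G_-\leq0$, and
\begin{equation} \label{chain}
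z_+ \;=\; \frac{M_+}{G_+}\,\rho_+ \;\leq\; \frac{M_+}{G_+}\,\rho_-
\;\leq\; \frac{M_-}{G_-}\,\rho_- \;=\; z_- \;\leq\;0
\qquad\text{on $[x_0,\infty)$.}
\end{equation}
By~\eqref{Lamp}, $\Lambda$ is non-increasing and hence non-negative on
$[x_0,\infty)$.\medskip

\noindent{\bf First case:} $x_0>0$. \\
We evaluate all functions at $x_0$. Here $\rho_+=\rho_-=\rho$, and $u_+\leq u_-$
by Lemma~\ref{lemmatail}~(iii). From~\eqref{Lam0} we get $2\omega\rho\,ac\geq W>0$.
In view of~\eqref{cramer}, the numbers $a$, $b$ and $c$ are non-zero and have the
same sign. Hence $p_\pm:=1/P_\pm=-\omega/u_\pm$ are positive, and
$p_++p_-=W/(ac)$. With $\bar p=\frac12(p_++p_-)$ we thus have
\[ p_+\leq\bar p\leq p_-\qquad\text{and}\qquad\omega\rho\geq\bar p\:. \]
Since $X_+\leq X_-$ by~\eqref{chain}, formula~\eqref{eloc} gives
\[ \sigma+y\,p_++\frac\omega2 \;\leq\; X_-\,p_+\:,\qquad
\sigma-y\,p_--\frac\omega2 \;=\; X_-\,p_-\:. \]
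We first subtract these relations, and then add them with the weights $p_-$ and
$p_+$. Using $X_-\geq0$ and $p_+p_-\leq\bar p^2$, we obtain
\[ 2y\bar p+\omega\leq0\qquad\text{and}\qquad\sigma\leq X_-\,\bar p\:. \]
In particular $y<0$, and~\eqref{Gloc} yields
\[ \frac{\Gamma_-}{w_-} \;=\; 4q-\omega-\frac{2\omega y}{p_-}
\;\leq\; 4\sigma-\omega-\frac{2y}{\bar p}\,(2y\bar p+\omega)
\;\leq\; 4X_-\,\bar p-\omega\:. \]
But by Lemma~\ref{lemmaX}, $\Gamma_-/w_-\geq4X_-\,\omega\rho\geq4X_-\,\bar p$.
This is a contradiction.\medskip

\noindent{\bf Second case:} $x_0=0$. \\
By~\eqref{e0}, $z_+(0)\geq z_-(0)$. Hence the first two inequalities
in~\eqref{chain} are equalities at the origin, and $e_+(0)=0$. By
Lemma~\ref{lemmatail}~(ii), equality in the second means that $V''$ is constant on
$(0,\infty)$. As $V$ is not harmonic, we must have $V'(0+)>0$, and so $z_-(0)<0$.
Equality in the first now gives $\rho_+(0)=\rho_-(0)$. Since
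$\vartheta_c(0)=\vartheta_a(0)-\pi$, we have $W(0)=0$ and $a(0)\,c(0)\leq0$. Thus
$\Lambda(0)\leq0$ by~\eqref{Lam0}. However, the right side of~\eqref{Lamp} is
non-positive everywhere and negative for small $x>0$. Hence $\Lambda(0)>0$, which
is again a contradiction. \QED

We finally show that Theorem~\ref{thm3} has no counterpart for convex $V'$.

\begin{Prp} \label{prp}
For the convex potential $V=\max(|x|-\varepsilon,0)^2$ on $\R$, whose derivative
is convex on $(0,\infty)$,
\[ \lambda_3-2\lambda_2+\lambda_1 \;=\;
-\frac{2\log2-1}{2\pi}\;\varepsilon^2+O(\varepsilon^3)
\qquad\text{as $\varepsilon\searrow0$.} \]
\end{Prp}
\Proof The $L^1$-norm of $V-(|x|-\varepsilon)^2$ is $O(\varepsilon^3)$. By the
Hellmann--Feynman formula we may therefore replace $V$ by $(|x|-\varepsilon)^2$.
For $\lambda=2\nu+1$, the decaying solution on $(0,\infty)$ is then the parabolic
cylinder function $D_\nu(\sqrt2\,(x-\varepsilon))$. Its logarithmic derivative at
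$x=\varepsilon$ is (see~\cite[\S12.2]{DLMF})
\[ K(\nu)\,\tan\frac{\pi\nu}2\qquad\text{with}\qquad
K(\nu)=\frac{2\,\Gamma(1+\frac\nu2)}{\Gamma(\frac12+\frac\nu2)}\:, \]
where $\Gamma$ now denotes Euler's function. For an even eigenfunction this
logarithmic derivative equals $-\lambda\varepsilon+O(\varepsilon^3)$. For an odd
one its reciprocal equals $\varepsilon+O(\varepsilon^3)$. Let
$\tau=2\varepsilon/\pi$, and let $f_n=(2\nu+1)/K$ for even $n$ and $f_n=K$ for odd
$n$. Then the $n$th eigenvalue satisfies $\nu=n-\tau f_n(\nu)+O(\tau^3)$, and so
\[ \lambda_n \;=\; 2n+1-2\tau\,f_n(n)+2\tau^2\,f_n(n)\,f_n'(n)+O(\tau^3)\:. \]
For $n=1,2,3$ we have
\[ \frac{f_n(n)}{\sqrt\pi}=1,\;\frac54,\;\frac32\qquad\text{and}\qquad
\frac{f_n'(n)}{f_n(n)}+\log2=1,\;\frac9{10},\;\frac56\:. \]
Hence the second difference of $f_n(n)$ vanishes, and that of $f_n(n)f_n'(n)$ is
$\frac\pi{16}\,(1-2\log2)$. \QED

\end{document}
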